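\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\def\cl{{\rm cl}}
\def\M{\mathcal{M}}
\def\Cb{\bar{\mathcal{C}}}

\title{The geometry of Hrushovski constructions:\\ a short proof that arity is an invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Evans and Ferreira proved that the pregeometries of Hrushovski's uncollapsed constructions of different arities are not locally isomorphic, although from arity three onwards they have the same finite subpregeometries. We give a short proof. The non-isomorphism comes from a single inequality about finite sets, obtained by induction from the definition of dimension.
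\end{abstract}

\section{Introduction}

Algebraic closure makes every strongly minimal set into a pregeometry, and Zilber conjectured that essentially the only examples are those coming from sets, vector spaces and algebraically closed fields. Hrushovski's counterexamples \cite{H} are built from a \emph{predimension}: the number of points of a finite structure less the number of relations among them. He asked whether the resulting geometries can differ once finitely many parameters are allowed.

For a language with one $n$-ary relation symbol, the first (`uncollapsed') stage of his construction gives a countable structure $\M_n$ with a pregeometry $PG(\M_n)$. Evans and Ferreira \cite{EF1} proved that for distinct positive integers $m$ and $n$, the pregeometries $PG(\M_m)$ and $PG(\M_n)$ are not isomorphic, even after each is localized at a finite set (Theorems 4.3 and 5.6 there). They also proved that the two embed in each other when $m,n\geq 3$ (Corollary 3.9 there). The consequences for strongly minimal sets are drawn in \cite{EF2}. Our purpose is to give a simpler proof of these three statements.

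Section~\ref{sec2} fixes the notation. Section~\ref{sec3} constructs the embeddings (Corollary~\ref{cor-embed}) and is not used afterwards. In Section~\ref{sec4} we show that the pregeometry of a structure determines the closures of its relations (Theorem~\ref{thm-closures}). It therefore determines the largest dimension of a relation, which in $\M_n$ is $n-1$ (Theorem~\ref{thm-arity}). In Section~\ref{sec5} we check that localization leaves this number unchanged (Theorem~\ref{thm-local}).

Everything in the last two sections rests on Lemma~\ref{lem-mix}. A finite set $Y$ carries at most $|Y|-d(Y)$ relations, where $d$ is the dimension. The lemma says that this bound survives when the relations are drawn from two structures with the same pregeometry, provided that no closed set is spanned by relations of both kinds. Its proof adds two smaller instances of the same inequality.

The argument in \cite{EF1} alters an infinite structure on a succession of closed sets and shows that the pregeometry is preserved. This takes two `Changing Lemmas', one of them proved by transfinite induction, and the local statement takes two more. Evans \cite[Corollary 5.3]{E} gave another proof for finite structures, using a relative version of Mason's characterization of strict gammoids by the $\alpha$-function \cite{Mas}. Mermelstein \cite{Mer} developed flatness and the $\alpha$-function into a theory of infinite flat pregeometries, which includes a geometric definition of arity. None of this machinery is needed here.

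We do borrow from \cite{EF1} the idea of trading the relations of one structure for those of another inside the closure of a relation, and the count which ends the proof of Theorem~\ref{thm-closures}. The new step is to state a finite inequality, symmetric in the two structures, which is strong enough to carry its own induction. The pregeometry of a mixed structure then never has to be determined. The construction in Section~\ref{sec3} is a one-step variant of the iterated construction in \cite[Lemma 3.5]{EF1}, and Lemma~\ref{lem-local} is a case of \cite[Corollary 5.4]{EF1}; both are proved in full. The isomorphism theorems of \cite{EF1} (Theorems 3.1 and 5.5, and Section 6) are neither used nor reproved.

\section{Predimension and notation}\label{sec2}

The predimension sees only the set of entries of a related tuple, so we work with set systems, as in \cite{E}. Background for this section can be found in \cite{H} and \cite[Section 2]{EF1}.

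\begin{defn}
A \emph{set system} $A=(M,R)$ is a set $M$ with a family $R$ of finite non-empty subsets of $M$, called \emph{relations}. A set may occur several times in $R$, and is then counted that many times. For a subfamily $S\subseteq R$ and $Y\subseteq M$, let $S[Y]$ consist of the members of $S$ contained in $Y$. The \emph{predimension} of a finite set $Y$ is
\[\delta(Y)=|Y|-|R[Y]|,\]
and $\Cb$ is the class of set systems in which $\delta$ is never negative. For $A\in\Cb$, the \emph{dimension} of a finite set $Y$ is
\[d(Y)=\min\{\delta(W): Y\subseteq W\subseteq M,\ W \text{ finite}\}.\]
We call $Y$ \emph{self-sufficient}, and write $Y\leq A$, if $\delta(Y)=d(Y)$.
\end{defn}

It is well known that $d$ is the dimension function of a pregeometry $PG(A)$ on $M$. Throughout, $\cl$ denotes the closure operation of this pregeometry. If $W$ attains the minimum defining $d(Y)$, then $d(Y)\leq d(W)\leq\delta(W)=d(Y)$. So for every finite $Y$ there is a finite $W$ with
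\begin{equation}\label{eq-W}
Y\subseteq W\subseteq\cl(Y)\qquad\text{and}\qquad \delta(W)=d(W)=d(Y).
\end{equation}

\begin{nota}
Let $L$ be a countable relational language in which each symbol has a positive integer \emph{weight}. We regard an $L$-structure as a set system: a tuple satisfying a symbol of weight $\alpha$ contributes $\alpha$ copies of its set of entries. Tuples are ordered and may have repeated entries.

The \emph{generic structure} $\M(L)$ is the countable $L$-structure in $\Cb$, unique up to isomorphism, with the following \emph{extension property}. If $V\leq\M(L)$ is finite and $V$ is a self-sufficient substructure of a finite $L$-structure $B\in\Cb$, then $B$ embeds in $\M(L)$ over $V$ with self-sufficient image. When $L$ has a single symbol, of arity $n\geq1$ and weight $1$, we write $\M_n$ for $\M(L)$.
\end{nota}

\section{Embeddings between the pregeometries}\label{sec3}

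We first show that finite subpregeometries do not detect the arity. The reason is that any relation can be imitated by a chain of triples.

\begin{thm}\label{thm-embed}
Suppose that $L$ has a symbol of weight $1$ and arity at least $3$. Then $PG(A)$ embeds in $PG(\M(L))$ for every countable $A=(M,R)\in\Cb$.
\end{thm}

\begin{proof}
We build a countable $L$-structure $A^*$ containing $M$, using only the given symbol. For each $r\in R$, list the points of $r$ as $b_1,\ldots,b_\ell$ with $\ell\geq2$, listing the point twice if $r$ is a singleton. Take new points $x_1,\ldots,x_{\ell-1}$ for $r$, put $x_0=x_\ell=b_1$, and replace $r$ by the tuples
\[t_i=(x_{i-1},b_i,x_i,\ldots,x_i)\qquad(1\leq i\leq \ell).\]
These are distinct, and each involves a new point.

Let $U\subseteq A^*$ be finite, and consider what the new points and tuples for $r$ contribute to its predimension $\delta^*(U)$. If all the $t_i$ lie in $U$, then $r\subseteq U$ and the contribution is $(\ell-1)-\ell=-1$. If some $t_j$ does not, assign $x_i$ to $t_i$ for $i<j$, and $x_{i-1}$ to $t_i$ for $i>j$. The tuples in $U$ receive distinct new points of $U$, so the contribution is non-negative. Therefore $\delta^*(U)\geq\delta(U\cap M)$. Equality holds when $U$ consists of a finite $Y\subseteq M$ and the new points for the members of $R[Y]$. Thus $A^*\in\Cb$, and its dimension function agrees with $d$ on $M$.

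Write $A^*$ as the union of a chain of finite self-sufficient sets. The extension property gives an embedding of $A^*$ in $\M(L)$ under which each of them stays self-sufficient. This embedding preserves dimension, because the dimension of a subset of a self-sufficient set $V$ can be computed inside $V$: for any finite $W$, counting relations gives $\delta(W\cap V)\leq\delta(W)+\delta(V)-\delta(W\cup V)\leq\delta(W)$.
\end{proof}

\begin{cor}\label{cor-embed}
For $n\geq3$, every $PG(\M(L))$ embeds in $PG(\M_n)$. Hence for $m,n\geq3$ the pregeometries $PG(\M_m)$ and $PG(\M_n)$ embed in each other, and have the same finite subpregeometries up to isomorphism. \qed
\end{cor}

\section{Recovering the arity from the pregeometry}\label{sec4}

We now show that the whole pregeometry does detect the arity. One lemma is needed.

\begin{lem}[Mixing Lemma]\label{lem-mix}
Let $(M,R)$ and $(M,R')$ be set systems in $\Cb$ with the same dimension function $d$. Let $Y\subseteq M$ be finite, $S\subseteq R[Y]$ and $S'\subseteq R'[Y]$. If no member of $S$ has the same closure as a member of $S'$, then
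\[|S|+|S'|\leq |Y|-d(Y).\]
\end{lem}

\begin{proof}
We use induction on $d(Y)$. At most one of $S$ and $S'$ has a member with closure $\cl(Y)$, so by symmetry we may assume that $S$ has none. For triples $(Y,S,S')$ with this extra property and the given value of $d(Y)$, we use a second induction on $|S|$. Write $\delta'$ for the predimension of $(M,R')$. If $S$ is empty, the inequality follows from $d(Y)\leq\delta'(Y)\leq|Y|-|S'|$.

Otherwise let $F$ be the closure of a member of $S$. Then $F\subsetneq\cl(Y)$, so $d(Y\cap F)<d(Y)$, and the first induction gives
\begin{equation}\label{eq-in}
|S[F]|+|S'[F]|\leq|Y\cap F|-d(Y\cap F).
\end{equation}
By (\ref{eq-W}) there is a finite $W$ with $Y\cap F\subseteq W\subseteq F$ and $\delta'(W)=d(Y\cap F)$. Consider the triple
\[\bigl(\,Y\cup W,\quad S\setminus S[F],\quad (S'\setminus S'[F])\cup R'[W]\,\bigr).\]
It satisfies the hypothesis of the lemma, since the members of $R'[W]$ have their closures inside $F$ and the members of $S\setminus S[F]$ do not. Also $\cl(Y\cup W)=\cl(Y)$, so it has the extra property, and $|S\setminus S[F]|<|S|$. The second induction gives
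\begin{equation}\label{eq-out}
|S|-|S[F]|+|S'|-|S'[F]|+|R'[W]|\leq|Y\cup W|-d(Y).
\end{equation}
Now add (\ref{eq-in}) and (\ref{eq-out}). Since $|Y\cap F|+|Y\cup W|=|Y|+|W|$ and $d(Y\cap F)=|W|-|R'[W]|$, the result is $|S|+|S'|\leq|Y|-d(Y)$.
\end{proof}

\begin{thm}\label{thm-closures}
If $A=(M,R)$ and $A'=(M,R')$ in $\Cb$ have the same pregeometry, then
\[\{\cl(r):r\in R\}=\{\cl(r'):r'\in R'\}.\]
In particular, $w(A)=\sup\{d(r):r\in R\}$ depends only on the isomorphism type of $PG(A)$.
\end{thm}

\begin{proof}
Given $r'\in R'$, choose a finite $Y\leq A$ containing $r'$. Then $|R[Y]|=|Y|-d(Y)$, so the conclusion of Lemma~\ref{lem-mix} fails for $S=R[Y]$ and $S'=\{r'\}$. Hence some $r\in R[Y]$ has $\cl(r)=\cl(r')$. The other inclusion is symmetric. For the last statement, identify the underlying sets along an isomorphism of pregeometries.
\end{proof}

\begin{thm}\label{thm-arity}
For every $n\geq1$ we have $w(\M_n)=n-1$. Thus if $m\neq n$, then
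\[PG(\M_m)\not\cong PG(\M_n).\]
\end{thm}

\begin{proof}
A relation $r$ of $\M_n$ has at most $n$ points, so $d(r)\leq\delta(r)\leq n-1$. By the extension property, $\M_n$ has a self-sufficient set of $n$ points carrying just one relation, which involves all of them. That relation has dimension $n-1$.
\end{proof}

\begin{rem}
Genericity served only to supply one relation. If $A,B\in\Cb$, every relation of $A$ has at most $n$ points, and $B$ has a relation of dimension at least $n$, then $PG(A)\not\cong PG(B)$ by Theorem~\ref{thm-closures}. This includes the more general statement in \cite[Remark 4.4]{EF1}. For finite set systems, Theorem~\ref{thm-closures} is already visible in Mason's theory, since $\alpha(F)$ counts the relations with closure $F$; see the proof of \cite[Theorem 3.2]{E}.
\end{rem}

\section{Localization}\label{sec5}

It remains to allow parameters. A localization is again the pregeometry of a set system, so the invariant $w$ applies to it directly.

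\begin{nota}
For $A=(M,R)\in\Cb$ and finite $Z\subseteq M$, the \emph{localization} $PG_Z(A)$ is the pregeometry on $M$ with dimension function $Y\mapsto d(Y\cup Z)-d(Z)$. It depends only on $\cl(Z)$. Two pregeometries are \emph{locally isomorphic} if they have isomorphic localizations at finite sets.
\end{nota}

\begin{lem}\label{lem-local}
Let $A\in\Cb$ and let $Z\leq A$ be finite. Form $A^Z$ by deleting the relations contained in $Z$ and adding the relation $\{z\}$ for each $z\in Z$. Then $A^Z\in\Cb$ and $PG(A^Z)=PG_Z(A)$.
\end{lem}

\begin{proof}
Write $\delta^Z$ for the predimension of $A^Z$. Each point of $Z$ added to a finite set $U$ brings at least one relation with it, so
\[\delta^Z(U)\geq\delta^Z(U\cup Z)=\delta(U\cup Z)-\delta(Z).\]
The minimum of $\delta^Z(U)$ over finite $U\supseteq Y$ is therefore $d(Y\cup Z)-d(Z)$, which is non-negative.
\end{proof}

\begin{thm}\label{thm-local}
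If $m$ and $n$ are distinct positive integers, then $PG(\M_m)$ and $PG(\M_n)$ are not locally isomorphic.
\end{thm}

\begin{proof}
By (\ref{eq-W}) we need only localize at finite self-sufficient sets. By Lemma~\ref{lem-local} and Theorem~\ref{thm-closures}, it then suffices to show that $w(\M_n^Z)=n-1$ for every $n\geq1$ and finite $Z\leq\M_n$.

The relations of $\M_n^Z$ have at most $n$ points, so $w(\M_n^Z)\leq n-1$. The extension property gives a relation $r$ with $n$ points, disjoint from $Z$, such that $Z\cup r\leq\M_n$ and $r$ is the only relation in $Z\cup r$ not contained in $Z$. Then $r$ is a relation of $\M_n^Z$, where its dimension is $\delta(Z\cup r)-\delta(Z)=n-1$.
\end{proof}

\begin{rem}
For $m,n\geq2$ the conclusion also holds for the associated geometries, for the reason noted in \cite[Section 2]{EF1}. By the extension property, $\M_n$ has infinitely many points $b$ for which $(b,\ldots,b)$ is a related tuple, and these have dimension $0$. For each point $a$ it also has infinitely many $b$ for which $(a,b,\ldots,b)$ is a related tuple, and these satisfy $\cl(b)=\cl(a)$. So in any localization, the closure of the empty set and all the interdependence classes are countably infinite. An isomorphism of the geometries would therefore lift to an isomorphism of the pregeometries.
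\end{rem}

\begin{thebibliography}{9}

\bibitem{E} D. M. Evans, Matroid theory and Hrushovski's predimension construction, arXiv:1105.3822 (2011).

\bibitem{EF1} D. M. Evans and M. S. Ferreira, The geometry of Hrushovski constructions, I. The uncollapsed case, \emph{Ann. Pure Appl. Logic} 162 (2011), 474--488; arXiv:1103.3638.

\bibitem{EF2} D. M. Evans and M. S. Ferreira, The geometry of Hrushovski constructions, II. The strongly minimal case, \emph{J. Symbolic Logic} 77 (2012), 337--349; arXiv:1103.3632.

\bibitem{H} E. Hrushovski, A new strongly minimal set, \emph{Ann. Pure Appl. Logic} 62 (1993), 147--166.

\bibitem{Mas} J. H. Mason, On a class of matroids arising from paths in graphs, \emph{Proc. London Math. Soc.} (3) 25 (1972), 55--74.

\bibitem{Mer} O. Mermelstein, The generic flat pregeometry, arXiv:2001.00609 (2020).

\end{thebibliography}

\end{document}
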